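\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,upgreek}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\M}{{\rm M}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\PP}{\mathsf P}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\Pert}{{\rm Pert}}
\newcommand{\dom}{{\rm Dom}}
\newcommand{\scrS}{\mathscr S}
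\DeclareMathOperator{\spt}{spt}

\begin{document}
\title{The nonlinear d'Alembert comparison theorem\\ on branching spacetimes, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the sharp $p$-d'Alembert comparison for the time separation to a point on every metric measure spacetime with the timelike measure contraction property. No non-branching, completeness, compactness or finite volume hypothesis is imposed on the spacetime. When the positive part of the time separation is continuous, the comparison extends to all measurable Kantorovich potentials and Lorentz distances to sets, and this continuity cannot be omitted. Conversely, on forward spacetimes whose emeralds have finite mass, the comparison and the eikonal equation together imply the timelike measure contraction property. On such spacetimes the hybrid and R\'enyi forms of this property coincide, as do the reduced and entropic forms. The latter two are strictly weaker whenever $K\neq0$.
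\end{abstract}

\tableofcontents

\section{Introduction}

A lower Ricci bound controls the Laplacian of a distance function from above, and since Calabi \cite{Calabi} this is known to persist across the cut locus. In positive signature the estimate has been carried to singular spaces in several ways:
\begin{itemize}
\item from a volume comparison on Alexandrov spaces, by Kuwae--Shioya \cite{KS};
\item by differentiating the entropy along optimal transports, by Gigli \cite{Gigli};
\item by localization in essentially non-branching spaces, by Cavalletti--Mondino \cite{CMlap}.
\end{itemize}
The smooth Lorentzian estimate is due to Eschenburg \cite{Esch}. Its nonsmooth form is the main theorem of Beran--Braun--Calisti--Gigli--McCann--Ohanyan--Rott--S\"amann \cite{Octet}. It concerns the elliptic operator $\square_pf=-{\rm div}(|\d f|^{p-2}\nabla f)$, $0\neq p<1$, under the timelike measure contraction property of Cavalletti--Mondino \cite{CM} and Braun \cite{Renyi}.

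That theorem \cite[Thm.~5.24]{Octet} has several hypotheses besides the curvature bound, which is itself taken in a ``hybrid'' form involving two entropies. The spacetime must be forward complete, either globally hyperbolic or locally causally convex, and essentially non-branching at time $0$. Its emeralds must have finite mass, and $\ell_+$ must be continuous. For general Kantorovich potentials, \cite[Thm.~5.28]{Octet} also requires essential non-branching at all times and a uniformly timelike selection of the superdifferential.

Braun \cite{Exact} subsequently treated distances to achronal sets, with exact formulas, again under essential non-branching. Braun--S\'alamo Candal \cite{Lip} proved the measure contraction property and the comparison for points on Lipschitz spacetimes with distributional Ricci bounds. They point out that non-branching is open there, so that their conclusions for distances to submanifolds are conditional on it.

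We show that the curvature bound alone gives the comparison for points. Only the continuity of $\ell_+$ has to be added for general potentials and sets. We then prove a converse.

\subsection*{Setting and overview}

We work with the calculus of \cite{Octet}, recalled in \S\ref{s:calc}. Throughout, $(\M,\uptau,\ell,\mm)$ is a metric measure spacetime in which $\ell$ is upper semicontinuous and never $+\infty$. Both properties are part of the definition of the curvature conditions $\TMCP_+(K,N)$ and $\TMCP^h_+(K,N)$, see \S\ref{s:contr}. We fix $K\in\R$ and $N\in(1,\infty)$. Let $\sin_\kappa$ solve $y''+\kappa y=0$, $y(0)=0$, $y'(0)=1$. Put $D:=\pi\sqrt{(N-1)/K}$ if $K>0$ and $D:=\infty$ otherwise, and define on $(0,D)$
\[
w:=\sin_{K/(N-1)}^{N-1},\qquad H:=w'/w .
\]
We set $H:=-\infty$ on $[D,\infty]$ if $K>0$, and $H(\infty):=\sqrt{-K(N-1)}$ if $K\le0$. The comparison function of \cite{Octet} is given by $N\tilde\tau_{K,N}(\theta)=1+\theta H(\theta)$. We extend it to $\theta\in\{0,\infty\}$ by its limits, and do the same with powers of $\theta$. We write $u_q(z)=z^q/q$.

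A function $\varphi\colon\M\to[0,\infty)$ is \emph{admissible} for a causal function $f$ if it is bounded, $\varphi\in\Pert(f)$ and $\mm(\{\varphi>0\})<\infty$. This includes the test functions of the two theorems quoted above.

\subsection{Comparison without non-branching}

\begin{theorem}[$p$-d'Alembert comparison for $c_q$-concave functions]\label{T:main}
Assume $\TMCP_+(K,N)$ or $\TMCP^h_+(K,N)$. Let $0\ne q<1$ and $p^{-1}+q^{-1}=1$. Given $Y\subset\spt\mm$ and $\psi\colon Y\to\bar\R$, suppose that
\[
f:=\inf_{y\in Y}\big[-u_q(\ell(\cdot,y))+\psi(y)\big]
\]
is $\mm$-measurable. If $Y$ is uncountable, assume that $\ell_+$ is continuous. Then every admissible $\varphi$ satisfies
\begin{equation}\label{main}
\int_{\{\varphi>0\}}\d^+\varphi(\nabla f)\,|\d f|^{p-2}\,\d\mm\le N\int\tilde\tau_{K,N}\big(|\d f|^{p-1}\big)\,\varphi\,\d\mm
\end{equation}
whenever the left integral exists in $\bar\R$. For $f=-u_q(\ell(\cdot,o))$ we also have $|\d f|^{p-1}=\ell(\cdot,o)$ a.e.\ on $\{\varphi>0\}\cap I^-(o)$.
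\end{theorem}

The left integral exists, for instance, if $|\d f|^p$ is integrable on $\{\varphi>0\}\cap\{|\d f|<\infty\}$. The infimum defining $f$ need not be attained. Example \ref{E:cont} shows that the continuity of $\ell_+$ cannot be dropped.

\begin{theorem}[Lorentz distances to sets and Busemann functions]\label{T:dist}
Assume $\TMCP_+(K,N)$ or $\TMCP^h_+(K,N)$, and let $(g,\vartheta)$ be one of the following pairs.
\begin{itemize}
\item[\rm(i)] $\vartheta:=\sup_{y\in Y}\ell(\cdot,y)$ and $g:=-\vartheta$, where $Y\subset\spt\mm$, $g$ is $\mm$-measurable, and $\ell_+$ is continuous if $Y$ is uncountable.
\item[\rm(ii)] $\vartheta:=\infty$ and $g:=\inf_{n\in\N}[n-\ell(\cdot,\gamma_n)]$, where $K\le0$ and $\gamma\colon[0,\infty)\to\spt\mm$ satisfies $\ell(\gamma_a,\gamma_t)=t-a$ for $a\le t$.
\end{itemize}
Let $\varphi$ be admissible for $g$, and suppose that on $\{\varphi>0\}$ the function $g$ is finite and $\vartheta$ has a positive lower bound. Then $|\d g|=1$ a.e.\ on $\{\varphi>0\}$, and for all $0\ne p<1$,
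\begin{equation}\label{dist}
\int_{\{\varphi>0\}}\d^+\varphi(\nabla g)\,|\d g|^{p-2}\,\d\mm\le\int H(\vartheta)\,\varphi\,\d\mm .
\end{equation}
\end{theorem}

For $K=0$, part (ii) says that Busemann functions are weakly $p$-superharmonic. The smooth version of this fact is the starting point of the elliptic proof of the splitting theorem in \cite{Split}. Example \ref{E:branch} is a flat spacetime covered by both theorems but not by those of \cite{Octet}.

\subsection{A converse}

For $o\in\M$, $A\subset I^-(o)$ and $\lambda\in(0,1]$, the contraction of $A$ toward $o$ with ratio $\lambda$ is
\[
A^\lambda:=\{z\ :\ \ell(z,o)=\lambda\,\ell(x,o)\text{ and }\ell(x,z)=(1-\lambda)\,\ell(x,o)\text{ for some }x\in A\}.
\]
If $A$ is Borel, then $A^\lambda$ is analytic and hence $\mm$-measurable. Put $j(\theta):=\theta w(\theta)$. Let $J_\lambda(\theta):=j(\lambda\theta)/j(\theta)$ for $\theta<D$ and $J_\lambda(\theta):=\infty$ otherwise. Thus $J_\lambda=(\tau^{(\lambda)}_{K,N})^N$ in the usual notation.

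\begin{theorem}[Comparison characterizes measure contraction]\label{T:conv}
Assume that emeralds have finite mass. Fix $0\neq p<1$ and $q\in\{1,p/(p-1)\}$, and consider the following conditions.
\begin{itemize}
\item[\rm(i)] $\TMCP^h_+(K,N)$.
\item[\rm(ii)] $\TMCP_+(K,N)$.
\item[\rm(iii)] For all $o\in\spt\mm$, all Borel $A\subset I^-(o)$ and all $\lambda\in(0,1)$,
\begin{equation}\label{MC}
\mm(A^\lambda)\ge\int_AJ_\lambda(\ell(\cdot,o))\,\d\mm.\tag{MC}
\end{equation}
\item[\rm(iv)] For all $o\in\spt\mm$, the function $f:=-u_q(\ell(\cdot,o))$ satisfies $|\d f|=\ell(\cdot,o)^{q-1}$ a.e.\ on $I^-(o)$. It also satisfies \eqref{main} if $q<1$, or \eqref{dist} with $\vartheta=\ell(\cdot,o)$ if $q=1$, for every admissible $\varphi$ such that $\log\ell(\cdot,o)$ is bounded on $\{\varphi>0\}$.
\end{itemize}
Then {\rm(iii)} and {\rm(iv)} are equivalent, and they follow from {\rm(i)} and from {\rm(ii)}. If the spacetime is forward, all four conditions are equivalent.
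\end{theorem}

\begin{corollary}[Relations among the measure contraction properties]\label{C:var}
On forward spacetimes whose emeralds have finite mass:
\begin{itemize}
\item[\rm(a)] $\TMCP_+(K,N)$ implies $\TMCP_+(K,N')$ for all $N'\ge N$;
\item[\rm(b)] $\TMCP^*_+(K,N)$, $\TMCP^e_+(K,N)$ and $\TMCP^{h,*}_+(K,N)$ are equivalent;
\item[\rm(c)] for every $K\ne0$ and $N>1$, the conditions in {\rm(b)} do not imply $\TMCP_+(K,N)$, even on an interval with a smooth weight.
\end{itemize}
\end{corollary}

Parts (a) and (b) were known under essential non-branching, see \cite{Renyi} and \cite[Rem.~5.2]{Octet}. Part (c) disproves the equivalence of the reduced and unreduced conditions anticipated in that remark.

\subsection{Strategy}

In \S\ref{s:calc} we show by a time change that weak subslopes control causal functions along flows with no continuity in time. This removes the topological hypotheses of \cite{Octet}.

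In \S\ref{s:contr} we build such a flow from \eqref{MC}, using Strassen's theorem \cite{Strassen}. The flow is the Lorentzian form of the plan in Ohta's definition of measure contraction \cite{Ohta}, see also \cite{Sturm}. It replaces the geodesics with density bounds that Rajala's minimization method provides \cite{Rajala,CMmaps,Good,Octet}. A related passage from a Brunn--Minkowski inequality to $\TMCP^e$, in globally hyperbolic spacetimes, is due to Farooqui \cite[\S3.2]{Far}.

The comparison is proved in \S\ref{s:comp}. For a single pole we differentiate along the flow at time $0$, as in \cite{Gigli,Octet}. Trajectories may jump at that time. However, a jump cannot leave a superlevel set of the test function, and this forces the marginals to converge in total variation. For several poles we show that minima and decreasing limits of supersolutions are supersolutions. This scheme comes from nonlinear potential theory \cite{BB}. Gigli--Mondino \cite{GM} applied that theory to Busemann functions in positive signature, and the heuristic is mentioned in \cite[\S5.5]{Octet}.

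In \S\ref{s:conv} we test the comparison with approximate indicators of star-shaped sets, which gives the converse.

\section{Calculus along discontinuous flows}\label{s:calc}

\subsection{Spacetimes and weak subslopes}

The topology $\uptau$ is Polish and $\mm$ is a Radon measure. The function $\ell\colon\M^2\to\{-\infty\}\cup[0,\infty)$ vanishes on the diagonal and satisfies the reverse triangle inequality, and $\ell_+:=\max\{\ell,0\}$. The relation $x\le y$, meaning $\ell(x,y)\ge0$, is a closed partial order. In particular, a monotone sequence has at most one cluster point. We write $x\ll y$ if $\ell(x,y)>0$, and $I^-(y):=\{x:x\ll y\}$.

An \emph{emerald} is a set $J(C_0,C_1)=\{z:x\le z\le y\text{ for some }x\in C_0,\,y\in C_1\}$ with $C_0,C_1$ compact. Emeralds are closed and $\ell$ is bounded above on them \cite[Lem.~2.4]{Octet}. The spacetime is \emph{forward} if non-decreasing sequences with an upper bound converge.

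As in \cite{Octet}, $0\cdot\infty=0$, the difference of two equal infinities is $+\infty$, and a sum whose first term is infinite equals that term. We extend $u_q$ by its limits at $0$ and $\infty$, and by $-\infty$ on negative arguments.

A \emph{causal function} is an $\mm$-measurable order-preserving map $f\colon\M\to\bar\R$, and $\dom(f):=f^{-1}(\R)$. A \emph{test plan} is a probability measure on left-continuous causal curves $[0,1]\to\M$ whose time marginals are bounded by one multiple of $\mm$. Curves are metrized by the distance of their initial points plus their $L^1$-distance. We use four facts about the causal speed $|\dot\gamma|$ and the maximal weak subslope $|\d f|$.
\begin{itemize}
\item[(F1)] For a causal curve $\gamma$ and a.e.\ $t$, both $\ell(\gamma_{t-h},\gamma_t)/h$ and $\ell(\gamma_t,\gamma_{t+h})/h$ tend to $|\dot\gamma_t|<\infty$ as $h\downarrow0$ \cite[Thm.~2.23]{Octet}.
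\item[(F2)] $|\d f|$ is the $\mm$-a.e.\ largest Borel $G\colon\M\to[0,\infty]$ such that, for every test plan, almost every curve satisfies $(f\circ\gamma)'\ge G(\gamma)|\dot\gamma|$ a.e.\ where $f\circ\gamma$ is finite \cite[Lem.~3.13, Thm.~3.14]{Octet}. In particular $|\d f|=\infty$ a.e.\ outside $\dom(f)$.
\item[(F3)] $|\d((1-\eps)f+\eps g)|\ge(1-\eps)|\d f|+\eps|\d g|$ a.e., for $f,g$ causal and $\eps\in(0,1)$ \cite[Prop.~3.21]{Octet}.
\item[(F4)] $|\d f|=|\d g|$ a.e.\ on $\{f=g\}$ \cite[Prop.~3.22]{Octet}.
\end{itemize}

A measurable $\varphi$ belongs to $\Pert(f)$ if $f+\eps_0\varphi$ is causal for some $\eps_0>0$. By definition, $\d^+\varphi(\nabla f)|\d f|^{p-2}$ is the right derivative of $u_p(|\d(f+\eps\varphi)|)$ at $\eps=0$ on $\{|\d f|<\infty\}$, and it is zero elsewhere. It is non-negative on $\{|\d f|=0\}$. By (F3), on $\{|\d f|<\infty\}$ the quotients in
\begin{equation}\label{V}
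V_f\varphi:=\lim_{\eps\downarrow0}\frac{|\d(f+\eps\varphi)|-|\d f|}\eps
\end{equation}
increase as $\eps$ decreases from $\eps_0$, and they are at least $-|\d f|/\eps_0$. Hence
\begin{equation}\label{dV}
\d^+\varphi(\nabla f)\,|\d f|^{p-2}=|\d f|^{p-1}\,V_f\varphi\qquad\text{a.e.\ on }\{0<|\d f|<\infty\}.
\end{equation}

\begin{lemma}[A lower bound for subslopes]\label{L:slope}
Let $u=u_q$ with $0\ne q\le1$. Let $f$ be causal, and let $E\subset\dom(f)$ and $\theta\colon E\to[0,\infty]$ be Borel. If
\begin{equation}\label{slope}
f(x)-f(z)\ge\ell(z,x)\,u'\big(\theta(x)+\ell(z,x)\big)\qquad\text{whenever }z\ll x\in E,
\end{equation}
then $|\d f|\ge u'(\theta)$ a.e.\ on $E$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a causal curve. At times with $\gamma_t\in E$ and $|\dot\gamma_t|>0$, take $x=\gamma_t$ and $z=\gamma_{t-h}$, divide by $h$ and use (F1). This shows that $G=1_Eu'(\theta)$ has the property in (F2).
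\end{proof}

\subsection{Rough flows}

\begin{definition}[Rough flow]
A \emph{rough flow} on a bounded interval $I$ consists of a finite measure space $(\Xi,\PP)$ and a measurable map $(\omega,t)\mapsto X_t(\omega)\in\M$. The map is defined on a measurable subset of $\Xi\times I$ whose section at each $t$ has full measure. The flow has \emph{speed at least} $L\colon\Xi\to(0,\infty)$ if $\ell(X_a,X_t)\ge(t-a)L$ whenever $a<t$ and both points are defined.
\end{definition}

The trajectories need not have one-sided limits, so a rough flow need not induce a test plan.

\begin{lemma}[Subslopes along rough flows]\label{L:rough}
Let $X$ be a rough flow of speed at least $L$ with $(X_t)_*\PP\le C\mm$ for all $t\in I$, and let $v$ be causal. Then for $\PP$-a.e.\ $\omega$, and all $a<t$ at which the trajectory is defined,
\[
v(X_t)-v(X_a)\ge L\int_a^t|\d v|(X_b)\,\d b .
\]
\end{lemma}
\begin{proof}
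Fix a compact $E\subset\M$. We delete the time spent outside $E$. For each $\omega$ put
\[
T_\omega:=\{t:X_t(\omega)\in E\},\qquad\alpha(t):=|T_\omega\cap(-\infty,t]|,\qquad\sigma(\xi):=\min\{t:\alpha(t)=\xi\},
\]
where $0<\xi<|T_\omega|$. Then $\sigma(\xi')-\sigma(\xi)\ge\xi'-\xi$ for $\xi<\xi'$, and $\sigma$ pushes Lebesgue measure to Lebesgue measure on $T_\omega$. So $\hat Y_\xi:=X_{\sigma(\xi)}$ is defined and lies in $E$ for a.e.\ $\xi$, and it is monotone on these $\xi$.

Monotone sequences in $E$ converge. Hence the left limit $Y_\xi$ of $\hat Y$ along these parameters exists at every $\xi\in(0,|T_\omega|)$. The curve $Y$ is causal and left-continuous, and $\ell(Y_\xi,Y_{\xi'})\ge(\xi'-\xi)L$ for $\xi<\xi'$. The parameters where $Y$ and $\hat Y$ are more than $\eps$ apart cannot accumulate from the left in $(0,|T_\omega|)$. They are therefore countable, and $Y=\hat Y$ a.e.

For $F\in C_b(\M)$, the value $F(Y_\xi)$ is the limit of the averages of $F(\hat Y)$ over $(\xi-h,\xi)$. So $Y$ is jointly measurable in $(\omega,\xi)$. Moreover, for every Borel $B\subset\M$,
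\begin{equation}\label{occ}
\int|\{\xi:Y_\xi\in B\}|\,\d\PP\le\int_I\PP(X_t\in B)\,\d t\le C\,|I|\,\mm(B).
\end{equation}

Given $\delta>0$, restrict $\PP\otimes\d\xi$ to $\{0<\xi<|T_\omega|-\delta\}$ and push it forward by the map sending $(\omega,\xi)$ to the curve $[0,1]\ni t\mapsto Y_{\xi+\delta t}(\omega)$. By \eqref{occ}, the result is zero or a multiple of a test plan. Applying (F2) for $\delta=1,\frac12,\frac13,\dots$, we find for a.e.\ $\omega$ that $(v\circ Y)'\ge L\,|\d v|(Y)$ a.e.\ where $v\circ Y$ is finite.

The claim is trivial unless $v(X_a)$ and $v(X_t)$ are both finite. In that case, since $X_a\le Y_\xi\le X_t$ for $\alpha(a)<\xi<\alpha(t)$,
\[
v(X_t)-v(X_a)\ge L\int_{\alpha(a)}^{\alpha(t)}|\d v|(Y_\xi)\,\d\xi=L\int_{T_\omega\cap[a,t]}|\d v|(X_b)\,\d b .
\]
Finally, let $E$ increase through a sequence of compact sets whose union carries $\mm$.
\end{proof}

\section{Contraction toward a point}\label{s:contr}

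\subsection{From entropy bounds to volume bounds}

For probability measures, $\ell_q(\mu,\nu)$ is the supremum of $(\int\ell^q\,\d\pi)^{1/q}$ over couplings concentrated on $\{\ell\ge0\}$. An \emph{$\ell_q$-geodesic from $\mu$ to $\nu$} is a narrowly left-continuous curve $(\mu_t)_{t\in[0,1]}$, lying causally between $\mu$ and $\nu$, with $\ell_q(\mu_a,\mu_t)=(t-a)\ell_q(\mu,\nu)$ for $a\le t$.

The R\'enyi entropy is $\scrS_N(\mu):=-\int\rho^{1-1/N}\d\mm$, where $\rho\mm$ is the absolutely continuous part of $\mu$. The Boltzmann entropy is $\scrS_\infty(\mu):=\int\rho\log\rho\,\d\mm$ if $\mu=\rho\mm$, and $+\infty$ otherwise. Put $\sigma^{(\lambda)}_{K,N}(\theta):=\sin_{K/N}(\lambda\theta)/\sin_{K/N}(\theta)$ if $K\theta^2<N\pi^2$, and $+\infty$ otherwise.

Let $o\in\spt\mm$ and $r:=\ell(\cdot,o)$. Let $\mu=\rho\mm$ be a probability measure supported in an emerald, with $\log r\in L^\infty(\mu)$. The conditions of \cite[Def.~5.1, Rem.~5.2]{Octet} ask, for all such $o$ and $\mu$, for an $\ell_q$-geodesic from $\mu$ to $\delta_o$ satisfying one or both of
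\begin{align}
\scrS_N(\mu_t)&\le-\int J_{1-t}(r)^{1/N}\rho^{1-1/N}\,\d\mm,\label{ren}\\
\scrS_\infty(\mu_t)&\le\scrS_\infty(\mu)-N\log\sigma^{(1-t)}_{K,N}\big(\|r\|_{L^2(\mu)}\big)\label{bol}
\end{align}
for all $t$. Namely, $\TMCP_+$ requires \eqref{ren}, $\TMCP^e_+$ requires \eqref{bol}, and $\TMCP^h_+$ requires both. The last two concern only $\mu$ with $\scrS_\infty(\mu)<\infty$. The starred conditions have $(\sigma^{(\lambda)}_{K,N})^N$ in place of $J_\lambda$.

By \cite[Props.~2.39, 2.40]{Octet}, these geodesics do not depend on $0\neq q<1$. Moreover, for $t\in(0,1)$ there is a coupling of $\mu$ and $\mu_t$ under which $\ell(x,z)=t\,r(x)$ and $r(z)=(1-t)r(x)$. Thus, if $\mu$ is concentrated on $A$, then $\mu_t$ is concentrated on $A^{1-t}$.

\begin{lemma}[Volume contraction]\label{L:MC}
Each of $\TMCP_+(K,N)$ and $\TMCP^h_+(K,N)$ implies \eqref{MC}.
\end{lemma}
\begin{proof}
Let $I$ be a relatively compact subinterval of $(0,\infty)$, and let $C\subset r^{-1}(I)$ be compact with $\mm(C)>0$. Let $\mu$ be the uniform distribution on $C$. H\"older's inequality gives $-\scrS_N(\mu_{1-\lambda})\le\mm(C^\lambda)^{1/N}$, so \eqref{ren} yields
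\begin{equation}\label{weakMC}
\mm(C^\lambda)\ge\mm(C)\inf_IJ_\lambda .
\end{equation}
By inner regularity this extends to Borel sets $C\subset r^{-1}(I)$. Next, note that
\begin{equation}\label{slice}
(A\cap r^{-1}(I))^\lambda=A^\lambda\cap r^{-1}(\lambda I)\qquad\text{for all }I\subset(0,\infty).
\end{equation}
Partition $(0,\infty)$ into countably many relatively compact intervals, on each of which $J_\lambda$ is infinite or varies by a factor of at most $1+\eps$. Sum \eqref{weakMC} over the corresponding pieces of $A$, whose contractions are disjoint by \eqref{slice}, and let $\eps\downarrow0$.
\end{proof}

For a fixed pole $o$ we put
\[
\Omega:=\{0<r<D\},\qquad\nn:=\frac{1}{j(r)}\,\mm|_\Omega .
\]
By \eqref{slice}, the validity of \eqref{MC} for all Borel $A\subset\Omega$ amounts to $r_*(\mm|_{A^\lambda})\ge(\lambda r)_*(J_\lambda(r)\,\mm|_A)$ for all such $A$. Dividing these measures on $(0,D)$ by $j$, we see that it is equivalent to
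\begin{equation}\label{nMC}
\nn(A^\lambda)\ge\nn(A)\qquad\text{for all Borel }A\subset\Omega,\ \lambda\in(0,1).
\end{equation}

There is a Polish topology $\uptau_o\supset\uptau$ with the same Borel sets in which $\ell_+(\cdot,o)$ is continuous \cite[\S13]{Kechris}. The function $\ell$ remains upper semicontinuous for it. Hence
\[
R_\lambda:=\{(x,z)\in\Omega^2:\ r(z)=\lambda r(x),\ \ell(x,z)\ge(1-\lambda)r(x)\}
\]
is closed in the Polish space $(\Omega,\uptau_o)^2$. By the reverse triangle inequality, $A^\lambda$ is the image of $A\subset\Omega$ under the relation $R_\lambda$, and $R_\lambda\circ R_{\lambda'}\subset R_{\lambda\lambda'}$. Test plans, subslopes and emeralds always refer to the original topology $\uptau$.

\subsection{The contraction flow}

We use Strassen's theorem \cite[Thm.~11]{Strassen} in the following form. \emph{Let $\mu,\nu$ be finite measures on a Polish space, and let $R$ be a closed relation with $\mu(C)\le\nu(R(C))$ for all compact $C$. Then some measure concentrated on $R$ has first marginal $\mu$ and second marginal at most $\nu$.} The usual statement has equal masses. To reduce to it, add to the source an isolated point which carries the missing mass and is related to every point.

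\begin{proposition}[Contraction flow]\label{P:flow}
Assume \eqref{nMC}. Let $B\subset\Omega$ be Borel and $T\in(0,1]$. Suppose that for each $t<T$ the set $\bigcup_{0\le a\le t}B^{1-a}$ lies in a Borel set $Z_t\subset\Omega$ with $\nn(Z_t)<\infty$. Then there is a rough flow on $[0,T)$, of speed at least $r(X_0)$, with
\[
(X_0)_*\PP=\nn|_B,\qquad(X_t)_*\PP\le\nn,\qquad(X_0,X_t)\in R_{1-t}.
\]
If $T=1$ and the spacetime is forward, the trajectories extend to left-continuous causal curves on $[0,1]$, bounded above by $o$ and with the same speed bound.
\end{proposition}
\begin{proof}
We use the topology $\uptau_o$ until the last paragraph.

\textsc{Step 1: dyadic times.} Let $0\le a<t<T$ and $\lambda:=(1-t)/(1-a)$. Let $\mu\le\nn$ be concentrated on $B^{1-a}$. For compact $C\subset\Omega$, apply \eqref{nMC} to a Borel subset of $C\cap B^{1-a}$ of full measure. This gives $\mu(C)\le\nn(C^\lambda\cap Z_t)$. By Strassen's theorem there is a measure on $R_\lambda$ with first marginal $\mu$, whose second marginal is at most $\nn|_{Z_t}$ and is concentrated on $B^{1-t}$.

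Let $Q$ be the set of dyadic rationals in $[0,T)$. Starting from $\nn|_B$ and gluing, we get a measure on $\Omega^F$ for each finite $F\subset Q$ containing $0$. Its marginal at $t$ is at most $\nn|_{Z_t}$, so these measures are tight in each coordinate. A diagonal argument and Kolmogorov's theorem give a measure $\PP$ on the closed set
\[
\Xi:=\{\omega\in\Omega^Q:\ (\omega_a,\omega_t)\in R_{(1-t)/(1-a)}\text{ for all }a<t\}.
\]
Its marginal at $0$ is $\nn|_B$. For $a\le t$, its marginal at $a$ is at most $\nn|_{Z_t}$.

\textsc{Step 2: all times.} Put $X_0:=\omega_0$. For $t>0$, let $t_k$ be the largest multiple of $2^{-k}$ strictly below $t$. Choose increasing compact sets $C_m\subset\Omega$ whose union carries $\nn$. If the monotone sequence $(\omega_{t_k})_k$ visits some $C_m$ infinitely often, let $X_t(\omega)$ be its unique cluster point. This is the limit along the visits to $C_m$, so $X$ is jointly measurable.

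Since $\PP(\omega_{t_k}\notin C_m)\le\nn(Z_t\setminus C_m)$ for all $k$, the point $X_t$ is defined a.e.\ and $\omega_{t_k}\to X_t$ in measure. Thus $(X_t)_*\PP\le\nn$. Closedness of the order gives $\omega_a\le X_t\le\omega_b$ for all dyadic $a<t\le b$. The speed bound and the relation $(X_0,X_t)\in R_{1-t}$ follow from this.

If $T=1$ and the spacetime is forward, the $\uptau$-limit of $\omega_a$ as $a\uparrow t$ exists for every $t\in(0,1]$, because $\omega_a\le o$. It defines a left-continuous causal curve \cite[Prop.~2.28]{Octet}. This curve equals $X_t$ wherever the latter is defined, and it inherits the speed bound in the same way.
\end{proof}

\section{Nonlinear $p$-d'Alembert comparison}\label{s:comp}

In this section we assume only \eqref{MC}, which suffices by Lemma \ref{L:MC}. Fix $0\ne q\le1$ and write $u:=u_q$.

\subsection{Supersolutions}

A \emph{weight} is a function $s(\theta)=\int_0^\theta\eta$ with $0\le\eta\in C_c((0,\infty))$. Given a weight $s$ and $k\in\N$, we put
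\[
H_k:=\max\{H,-k\},\qquad b:=s'+sH_k .
\]
The functions $s$, $su'$ and $b$ vanish near $0$ and are continuous on $[0,\infty]$. We denote by $\Lambda$ a bound for $su'$ and $|b|$. Weights serve as bounded substitutes for the coefficient $|\d f|^{p-1}=\theta$ in \eqref{dV}.

Let $F$ be causal. A \emph{competitor} for $F$ is a causal function $v$ such that $\{v>F\}$ has finite measure and lies in $\dom(F)$, and $v-F$ is bounded on it. We write $(v-F)_+$ for the function equal to $v-F$ on this set and to $0$ elsewhere.

\begin{definition}[Supersolution]
Let $F\colon\M\to(-\infty,\infty]$ be causal and Borel, and let $\theta\colon\dom(F)\to(0,\infty)$ be Borel. We call $(F,\theta)$ a \emph{supersolution} if $|\d F|\ge u'(\theta)$ a.e.\ on $\dom(F)$ and
\begin{equation}\label{super}
\int_{\{v>F\}}s(\theta)\big(|\d v|-u'(\theta)\big)\,\d\mm\le\int b(\theta)\,(v-F)_+\,\d\mm
\end{equation}
for every competitor $v$, every weight $s$ and every $k$.
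\end{definition}

For $o\in\spt\mm$ and $c\in\R$, let $F_{o,c}:=c-u(\ell(\cdot,o))$ on $I^-(o)$ and $F_{o,c}:=+\infty$ elsewhere. By the reverse triangle inequality and the concavity of $u$, this function satisfies \eqref{slope} on $I^-(o)$ with $\theta=\ell(\cdot,o)$.

\begin{proposition}[One pole]\label{P:one}
The pair $(F_{o,c},\ell(\cdot,o))$ is a supersolution.
\end{proposition}
\begin{proof}
Write $F:=F_{o,c}$. Lemma \ref{L:slope} gives $|\d F|\ge u'(r)$. Let $v$ be a competitor, $\varphi:=(v-F)_+$ and $W:=\{\varphi>0\}$. Since $v$ is causal,
\begin{equation}\label{stay}
\varphi(z)\ge\varphi(x)-\big[u(r(x))-u(\lambda r(x))\big]\qquad\text{for }x\in W,\ z\in\{x\}^\lambda .
\end{equation}
So if $\varphi$ is bounded away from zero and $\log r$ is bounded on a set $A$, then $A^\lambda\subset W$ for all $\lambda$ close to $1$. As $\mm(W)<\infty$, \eqref{MC} forces $\mm(W\cap\{r\ge D\})=0$.

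\textsc{Step 1: the flow and its marginals.} Fix $0<\alpha<\beta<D$ and $\delta>0$, and put $B:=\{\varphi>\delta,\ \alpha<r<\beta\}$. For small $T$, all sets $B^{1-t}$ with $t\le T$ lie in $W\cap\{\alpha/2<r<\beta\}$. On this set $\nn$ is finite and bounded by a multiple of $\mm$. Let $X$ be the flow of Proposition \ref{P:flow} for a Borel subset of $B$ of full measure, and put $r_0:=r(X_0)$.

By \eqref{stay} there is a constant $C$ such that $X_t\in B$ whenever $\varphi(X_0)>\delta+Ct$ and $(1-t)r_0>\alpha$. Hence $\PP(X_t\notin B)\to0$ as $t\downarrow0$. The measure $(X_t)_*\PP$ is at most $\nn$ and has mass $\nn(B)$. Therefore
\begin{equation}\label{TV}
(X_t)_*\PP\to\nn|_B\quad\text{in total variation as }t\downarrow0 .
\end{equation}

\textsc{Step 2: differentiation.} Let $0\le\zeta\in C^1_c((\alpha,\beta))$ and $\varphi_\delta:=(\varphi-\delta)_+$. The function $\zeta(r)\varphi_\delta$ vanishes outside $B$, so $(X_t)_*\PP\le\nn$ gives
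\[
\int\zeta((1-t)r_0)\,\varphi_\delta(X_t)\,\d\PP\le\int_B\zeta(r)\,\varphi_\delta\,\d\nn .
\]
On the other hand, Lemma \ref{L:rough} gives, $\PP$-a.e.,
\[
\varphi_\delta(X_t)\ge\varphi_\delta(X_0)+r_0\int_0^tG(X_a)\,\d a-\big[u(r_0)-u((1-t)r_0)\big],
\]
where $G:=\min\{|\d v|,m\}$ and $m\in\N$. Combining the two inequalities,
\begin{align*}
\frac1t\int_0^t\!\!\int r_0\,\zeta((1-t)r_0)\,G(X_a)\,\d\PP\,\d a
&\le\int_B\frac{\zeta(r)-\zeta((1-t)r)}t\,\varphi_\delta\,\d\nn\\
&\quad+\int_B\zeta((1-t)r)\,\frac{u(r)-u((1-t)r)}t\,\d\nn .
\end{align*}
For $a\le t$ we have $r_0\zeta((1-t)r_0)=r(X_a)\zeta(r(X_a))+O(t)$ uniformly. So \eqref{TV} lets us pass to the limit $t\downarrow0$:
\[
\int_Br\zeta(r)\,G\,\d\nn\le\int_Br\zeta'(r)\,\varphi_\delta\,\d\nn+\int_Br\zeta(r)u'(r)\,\d\nn .
\]
Write $\zeta=\xi w$ and recall that $r\,\nn=\mm/w(r)$ on $\Omega$. Letting $m\uparrow\infty$ and $\delta\downarrow0$, we obtain
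\[
\int_W\xi(r)\big(|\d v|-u'(r)\big)\,\d\mm\le\int(\xi'+\xi H)(r)\,\varphi\,\d\mm\qquad\text{for all }0\le\xi\in C^1_c((0,D)).
\]
Finally, take $\xi=s\chi$, where $\chi\ge0$ is a non-increasing $C^1$ cutoff with compact support in $[0,D)$. Then $\xi'+\xi H\le\chi b$, and letting $\chi\uparrow1$ on $[0,D)$ gives \eqref{super}.
\end{proof}

\begin{proposition}[Minima of supersolutions]\label{P:min}
Let $(F_1,\theta_1)$ and $(F_2,\theta_2)$ be supersolutions. Put $F:=\min\{F_1,F_2\}$, with $\theta:=\theta_1$ on $\{F_1\le F_2\}$ and $\theta:=\theta_2$ elsewhere. Then $(F,\theta)$ is a supersolution.
\end{proposition}
\begin{proof}
By (F4), $|\d F|\ge u'(\theta)$. Let $v$ be a competitor for $F$, $\varphi:=(v-F)_+$ and $W:=\{\varphi>0\}$. For $\eps\in(0,1)$, the function $v_\eps:=F+\eps\varphi=(1-\eps)F+\eps\max\{v,F\}$ is causal. By (F3) and (F4),
\begin{equation}\label{veps}
|\d v_\eps|\ge(1-\eps)u'(\theta)+\eps|\d v|\qquad\text{a.e.\ on }W .
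\end{equation}
Apply \eqref{super} to $F_1$ with competitor $v_\eps$, and to $F_2$ with competitor $\min\{v_\eps,F_1\}$, and add the results. We have
\[
(v_\eps-F_1)_++(\min\{v_\eps,F_1\}-F_2)_+=\eps\varphi .
\]
The two domains of integration have union $W$ and intersection $E_\eps:=\{F_2<F_1<v_\eps\}$. These intersections decrease to the empty set, so $\mm(E_\eps)\to0$.

At a point of $W\setminus E_\eps$ only one index $i$ contributes. There $\theta_i=\theta$ and the competitor equals $v_\eps$. So the right integrand is $\eps b(\theta)\varphi$, and by \eqref{veps} the left one is at least $\eps s(\theta)(|\d v|-u'(\theta))$.

On $E_\eps$ we have $\theta=\theta_2$, and the second competitor equals $F_1$. Put $s_i:=s(\theta_i)$ and $u_i':=u'(\theta_i)$. The left integrands add up to at least
\[
s_1\big((1-\eps)u_2'-u_1'\big)+s_2(u_1'-u_2')\ge(1-\eps)(s_1-s_2)(u_2'-u_1')-\eps(s_1u_1'+s_2u_2')\ge-2\Lambda\eps,
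\]
because $s$ is non-decreasing and $u'$ is non-increasing. The right integrands add up to at most $\Lambda\eps\varphi$. After division by $\eps$ we get
\[
\int_{W\setminus E_\eps}s(\theta)\big(|\d v|-u'(\theta)\big)\,\d\mm\le\int_{W\setminus E_\eps}b(\theta)\,\varphi\,\d\mm+\Lambda\,(2+\sup\varphi)\,\mm(E_\eps).
\]
Let $\eps\downarrow0$.
\end{proof}

\subsection{Arbitrary potentials}

The right-hand side of \eqref{main} depends on $|\d f|$. To pass from finitely many poles to infinitely many, we therefore need the distances to the active poles to converge. The inequality \eqref{super} itself provides this convergence.

\begin{proposition}[Weighted comparison]\label{P:lim}
Let $p$, $q$ and $f$ be as in Theorem \ref{T:main}. Put $\Theta:=|\d f|^{p-1}$, so that $|\d f|=u'(\Theta)$. Let $v$ be a competitor for $f$ and $W:=\{v>f\}$. Then for every weight $s$ and every $k$,
\begin{equation}\label{weighted}
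\int_{W\cap\{\Theta>0\}}s(\Theta)\big(|\d v|-|\d f|\big)\,\d\mm\le\int_Wb(\Theta)\,(v-f)\,\d\mm .
\end{equation}
If $K\ge0$, then $\Theta<\infty$ a.e.\ on $W$. If $f=-u(\ell(\cdot,o))$, then $\Theta=\ell(\cdot,o)$ a.e.\ on $W\cap I^-(o)$.
\end{proposition}
\begin{proof}
\textsc{Step 1: countable infima.} Suppose first that $f=\inf_{i\in\N}F_{o_i,c_i}$. Put $F_n:=\min_{i\le n}F_{o_i,c_i}$, and let $\theta_n(x):=\ell(x,o_i)$ for the least index $i$ attaining this minimum. By Propositions \ref{P:one} and \ref{P:min}, $(F_n,\theta_n)$ is a supersolution. Set $\theta_n:=1$ outside $\dom(F_n)$.

For $z\ll x\in\dom(f)$ and large $n$ we have
\[
f(z)\le F_n(x)-\ell(z,x)\,u'\big(\theta_n(x)+\ell(z,x)\big).
\]
Hence $f$ satisfies \eqref{slope} with $\theta=\liminf_n\theta_n$, and Lemma \ref{L:slope} gives
\begin{equation}\label{half}
\Theta\le\liminf_{n\to\infty}\theta_n\qquad\text{a.e.\ on }\dom(f).
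\end{equation}

For the opposite bound, fix a weight and put $a_n:=s(\theta_n)(u'(\Theta)-u'(\theta_n))$. Then $a_n\ge-\Lambda$, and the negative part of $a_n$ tends to zero a.e.\ on $W$ by \eqref{half}. For $\eps\in(0,1/2)$, the function $v_\eps:=f+\eps(v-f)_+$ is a competitor for $F_n$. It satisfies $|\d v_\eps|\ge(1-\eps)u'(\Theta)$ by (F3). So \eqref{super} yields
\[
(1-\eps)\int_{\{v_\eps>F_n\}}a_n\,\d\mm\le\eps\Lambda\int_W(1+v-f)\,\d\mm .
\]
The sets $\{v_\eps>F_n\}$ increase to $W$. Letting $n\to\infty$ and then $\eps\downarrow0$, we find that $a_n\to0$ in measure on $W$.

Apply this to weights $s_m$ which are positive on $(1/m,\infty]$, and pass to a subsequence along which the convergence holds a.e.\ for every $m$. If $\theta_n\ge\theta'>\max\{\Theta,1/m\}$, then $a_n\ge s_m(\theta')(u'(\Theta)-u'(\theta'))>0$, since $u'$ is strictly decreasing. So $\limsup_n\theta_n\le\Theta$ along this subsequence. Together with \eqref{half}, this gives $\theta_n\to\Theta$ a.e.\ on $W$. Now \eqref{weighted} follows from \eqref{super} for $F_n$ and $v$, by Fatou's lemma and dominated convergence. If all $o_i$ equal $o$, we have also shown that $\Theta=\ell(\cdot,o)$ a.e.\ on $W$.

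\textsc{Step 2: general $f$.} Let $\tilde f$ be the infimum of all $F_{y,c}$ with $y\in Y$ and rational $c\ge\psi(y)$. If there are none, then $f\equiv+\infty$ and there is nothing to prove. If $\ell_+$ is continuous, each $F_{y,c}$ is upper semicontinuous. By the Lindel\"of property, a countable subfamily then has the same infimum. So in all cases Step 1 applies to $\tilde f$. We have $f\le\tilde f$, so $v$ is a competitor for $\tilde f$.

If $q<0$, then $f=\tilde f$. Let $q\in(0,1)$, and let $x\in W$ satisfy $f(x)<\tilde f(x)$. Then $f(x)=\inf\{\psi(y):y\in Y,\ \ell(x,y)=0\}$. For $z\ll x$ and such $y$ we have $\ell(z,y)\ge\ell(z,x)>0$. Therefore
\[
f(z)\le\tilde f(z)\le f(x)-u(\ell(z,x))\le f(x)-\ell(z,x)\,u'(\ell(z,x)).
\]
Lemma \ref{L:slope} with $\theta=0$ shows that $|\d f|=|\d\tilde f|=\infty$ a.e.\ on $W\cap\{f<\tilde f\}$. This set thus contributes nothing to \eqref{weighted}, for either $f$ or $\tilde f$. On the rest of $W$ the integrands for $f$ and $\tilde f$ agree by (F4). This proves \eqref{weighted} and the last claim of the proposition.

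\textsc{Step 3: finiteness of $\Theta$.} Let $K\ge0$, so that $H_k(\theta)\le(N-1)/\theta$. Take a weight $s$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$. Apply \eqref{weighted} with the weight $s(\cdot/R)$ and any competitor $v'\le v$. This gives
\[
\int_{\{v'>f,\ \Theta=\infty\}}|\d v'|\,\d\mm\le u'(R)\,\mm(W)+\frac CR\int_W(v-f)\,\d\mm,
\]
and the right side tends to zero as $R\to\infty$. Choose $v'=\min\{v,F_{o_i,c}\}$, where $o_i$ is a pole of the countable family and $c$ is any rational number. On $\{f<F_{o_i,c}<v\}$ we have $|\d v'|=|\d F_{o_i,c}|>0$ a.e., so $\Theta<\infty$ a.e.\ there. These sets cover $W\cap\{\tilde f<\infty\}$, and $\Theta=0$ a.e.\ on the rest of $W$ by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $W:=\{\varphi>0\}\cap\dom(f)$. The set $\{\Theta=0\}$, which contains almost every point outside $\dom(f)$, contributes zero to the left side of \eqref{main} and a non-negative amount to the right. If $W\cap\{\Theta=\infty\}$ has positive measure, then $K<0$ and the right side is $+\infty$. So we may assume that this set is null, and integrate over $W':=W\cap\{0<\Theta<\infty\}$ only.

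Apply \eqref{weighted} to $v=f+\eps\varphi$, divide by $\eps$ and use the monotone convergence in \eqref{V}:
\[
\int_{W'}s(\Theta)\,V_f\varphi\,\d\mm\le\int_{W'}(s'+sH_k)(\Theta)\,\varphi\,\d\mm .
\]
Choose weights $s_k(\theta)\uparrow\theta$ with $s_k'\le1$. By \eqref{dV} and monotone convergence for the positive and negative parts, the left side tends to the left side of \eqref{main}.

The right integrand is at most $(1+s_kH_k)(\Theta)\varphi$. If $K\le0$, this is non-negative and increases to $N\tilde\tau_{K,N}(\Theta)\varphi$. If $K>0$, it has the same limit and is at most $N\varphi$. We conclude by monotone convergence in the first case and by Fatou's lemma in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dist}]
Take $q=1$, so that $u'=1$, and put $W:=\{\varphi>0\}$. In case (i), choose $o_i\in Y$ with $g=\inf_iF_{o_i,0}$ on $\{\vartheta>0\}$, as in Step 2 above. Define $(F_n,\theta_n)$ as in Step 1, so that $\theta_n=-F_n$ on $\dom(F_n)$. In case (ii), put $F_n:=F_{\gamma_n,n}$ and $\theta_n:=\ell(\cdot,\gamma_n)$. In both cases $(F_n,\theta_n)$ is a supersolution with $F_n\ge g$, and on $W$ we have $F_n\downarrow g$ and $\theta_n\to\vartheta$.

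Choose a weight equal to $1$ on a neighbourhood of $[\inf_W\vartheta,\infty]$. Apply \eqref{super} with $v=g+\eps\varphi$, $\eps\le\eps_0$, and let $n\to\infty$:
\[
\int_W\big(|\d(g+\eps\varphi)|-1\big)\,\d\mm\le\eps\int H_k(\vartheta)\,\varphi\,\d\mm .
\]
We have $|\d g|\ge1$ on $W$ by Lemma \ref{L:slope}, and $|\d(g+\eps\varphi)|\ge(1-\eps/\eps_0)|\d g|$ by (F3). Letting $\eps\downarrow0$ shows that $|\d g|=1$ a.e.\ on $W$. Now divide by $\eps$, let $\eps\downarrow0$ and then $k\to\infty$, and use \eqref{dV}.
\end{proof}

\begin{remark}[Past versions]
The facts (F1), (F3), (F4), Lemma \ref{L:rough} and the pathwise inequality in (F2) are unchanged when time is reversed and $f$ is replaced by $-f$. No completeness was used in this section. So Theorems \ref{T:main} and \ref{T:dist} have time-reversed versions under $\TMCP_-(K,N)$, with the same proofs.\hfill$\blacksquare$
\end{remark}

\section{From comparison to curvature}\label{s:conv}

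In \S\ref{ss:star} and \S\ref{ss:ent}, emeralds have finite mass.

\subsection{Testing with star-shaped sets}\label{ss:star}

Fix $o\in\spt\mm$ and $0\ne q\le1$, and put $u:=u_q$ and $f:=-u(r)$. Compactness now refers to $\uptau_o$. For a non-empty compact $A\subset I^-(o)$, define the \emph{excess}
\[
e_A(z):=\min_{x\in A}\big[r(x)-r(z)-\ell(x,z)\big]\in[0,\infty],\qquad z\in I^-(o).
\]
It is lower semicontinuous, and its zero set is the star-shaped set $S(A):=\bigcup_{0<\lambda\le1}A^\lambda$. Let $\chi_\eps:=(1-e_A/\eps)_+$ on $I^-(o)$ and $\chi_\eps:=0$ elsewhere. Then $\chi_\eps$ vanishes outside the emerald $J(A,\{o\})$, and $\chi_\eps\downarrow1_{S(A)}$ as $\eps\downarrow0$.

\begin{lemma}[Star-shaped test functions]\label{L:test}
Let $0\le\zeta\in C^1_c((0,\infty))$ and $\eps>0$. Then $\varphi:=\chi_\eps\,\zeta(r)$ is admissible for $f$, and for all small $\eta>0$,
\[
|\d(f+\eta\varphi)|\ge u'(r)-\eta\,\chi_\eps\,\zeta'(r)\qquad\text{a.e.\ on }I^-(o).
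\]
\end{lemma}
\begin{proof}
Let $\spt\zeta\subset(0,\beta]$ and $\eta(\|\zeta'\|_\infty+\|\zeta\|_\infty/\eps)\le u'(\beta)$. Put $v:=f+\eta\varphi$. For $z\le x\ll o$ put $e:=r(z)-r(x)-\ell(z,x)\ge0$. The reverse triangle inequality gives $e_A(x)\le e_A(z)+e$, so $\chi_\eps(x)-\chi_\eps(z)\ge-e/\eps$. Let $m$ be the minimum of $u'-\eta\chi_\eps(x)\zeta'$ on $[r(x),r(z)]$. Our choice of $\eta$ ensures that $m\ge\eta\zeta(r(z))/\eps\ge0$. Hence
\begin{align*}
v(x)-v(z)&=\int_{r(x)}^{r(z)}\big(u'-\eta\chi_\eps(x)\zeta'\big)\,\d\theta+\eta\,\zeta(r(z))\big[\chi_\eps(x)-\chi_\eps(z)\big]\\
&\ge m\,(\ell(z,x)+e)-m\,e=m\,\ell(z,x).
\end{align*}
So $v$ is order-preserving on $I^-(o)$. Moreover $v\le-u(0)$ on $I^-(o)$, because $u-\eta\zeta$ is non-decreasing, while $v=f\ge-u(0)$ elsewhere. Thus $v$ is causal.

Along a causal curve, $r$ is monotone and hence continuous at a.e.\ time. The displayed estimate, (F1) and (F2) therefore give the bound on $|\d v|$.
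\end{proof}

\begin{proof}[Proof of {\rm(iii)} $\Leftrightarrow$ {\rm(iv)} in Theorem \ref{T:conv}]
Assume (iii). The comparison inequalities were derived from \eqref{MC} in \S\ref{s:comp}. So was the identity $|\d f|=u'(r)$ on $\{\varphi>0\}$, for each $\varphi$ of Lemma \ref{L:test}. Such a set contains any given compact $A\subset I^-(o)$ if we take $\zeta>0$ on $r(A)$. By inner regularity, (iv) follows.

Assume (iv). Put $s(\theta):=\theta$ if $q<1$ and $s:=1$ if $q=1$. By \eqref{dV}, the comparison reads
\[
\int_{\{\varphi>0\}}s(r)\,V_f\varphi\,\d\mm\le\int(s'+sH)(r)\,\varphi\,\d\mm .
\]
For $\varphi$ as in Lemma \ref{L:test}, the identity $|\d f|=u'(r)$ gives $V_f\varphi\ge-\chi_\eps\zeta'(r)$. Note that $\zeta'=0$ where $\zeta=0$. Therefore
\begin{equation}\label{tested}
0\le\int\chi_\eps\,\big[(s\zeta)'+Hs\zeta\big](r)\,\d\mm .
\end{equation}
If $K>0$, then $H=-\infty$ on $[D,\infty)$. Taking $\zeta>0$ on $r(A)$ shows that $\mm(A\cap\{r\ge D\})=0$. So $\mm(\{r\ge D\})=0$, and it remains to prove \eqref{nMC} for compact $A\subset\Omega$.

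Given $0\le\xi\in C^1_c((0,D))$, choose $\zeta=\xi/(sw)$ in \eqref{tested} and let $\eps\downarrow0$. This gives
\[
\int_{S(A)}r\,\xi'(r)\,\d\nn\ge0 .
\]
Applied to $\xi(\cdot/\lambda)$, it says that $\int_{S(A)}\xi(r/\lambda)\,\d\nn$ is non-increasing in $\lambda\in(0,1]$. Hence
\begin{equation}\label{BG}
\nn\big(S(A)\cap r^{-1}(\lambda I)\big)\ge\nn\big(S(A)\cap r^{-1}(I)\big)\qquad\text{for all Borel }I\subset(0,D).
\end{equation}

Partition $[\min_Ar,\max_Ar]$ into intervals $I_i$ of length at most $\delta$. Apply \eqref{BG} to $I_i$ and the compact set $A_i:=A\cap r^{-1}(\bar I_i)$. The sets $S(A_i)\cap r^{-1}(\lambda I_i)$ are disjoint, their total $\nn$-measure is at least $\nn(A)$, and they lie in
\[
U_\delta:=\{z\in I^-(o):\ \ell(x,z)\ge r(x)-r(z)\text{ and }|r(z)-\lambda r(x)|\le\delta\text{ for some }x\in A\}.
\]
For small $\delta$, the set $U_\delta$ is closed and has finite $\nn$-measure. By compactness of $A$, it decreases to $A^\lambda$ as $\delta\downarrow0$. Thus $\nn(A^\lambda)\ge\nn(A)$.
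\end{proof}

\begin{remark}[The globally hyperbolic case]
Suppose that emeralds are compact and $\ell_+$ is continuous. Then the functions of Lemma \ref{L:test} are supported in a compact set $C=J(A,\{o\})\cap\{r\ge\delta\}$, and $C=J(A,C)$ is an emerald inside $I^-(o)$. So in this case the conclusions of \cite[Cor.~5.23, Thm.~5.24]{Octet}, exactly as stated there, characterize $\TMCP_+(K,N)$.\hfill$\blacksquare$
\end{remark}

\subsection{Recovering the entropy bounds}\label{ss:ent}

For $\lambda\in(0,1)$, the function $G(\kappa):=\log(\sin_\kappa(\lambda)/\sin_\kappa(1))$ is convex on $(-\infty,\pi^2)$. This is well known, see \cite{EKS}, and follows by differentiating Euler's product for the sine. For $\theta<D$ we therefore have
\begin{equation}\label{G}
\log J_\lambda(\theta)=G(0)+(N-1)\,G\Big(\frac{K\theta^2}{N-1}\Big)\ge N\,G\Big(\frac{K\theta^2}N\Big)=N\log\sigma^{(\lambda)}_{K,N}(\theta).
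\end{equation}

\begin{proof}[End of the proof of Theorem \ref{T:conv}]
By Lemma \ref{L:MC}, it remains to derive (i) and (ii) from \eqref{MC} on a forward spacetime. Let $o\in\spt\mm$. Let $\mu=\rho\mm$ be supported in an emerald $J(C_0,C_1)$, with $r\ge\alpha>0$ $\mu$-a.e. Put $E:=J(C_0,\{o\})$.

The set $E\cap I^-(o)$ is stable under contraction and $\mm(E)<\infty$. So \eqref{MC} gives $\mm(E\cap\{r\ge D\})=0$. For $a>0$, the set $B_a:=E\cap\{a\le r<D\}$ has finite $\nn$-measure. Indeed $\nn(B_a)\le\nn((B_a)^{1/2})$, and $j$ is bounded away from zero on $[a/2,D/2)$. Hence Proposition \ref{P:flow} applies to $B:=B_\alpha$ with $T=1$. Using the left-continuous trajectories, define
\[
\mu_t:=(X_t)_*\big(\rho(X_0)\,j(r(X_0))\,\PP\big),\qquad t\in[0,1].
\]
Then $\mu_0=\mu$, and the curve is narrowly left-continuous and concentrated on $E$. The speed bound gives $\ell_q(\mu_a,\mu_t)\ge(t-a)\ell_q(\mu,\delta_o)$ for every $0\ne q<1$. By the reverse triangle inequality for $\ell_q$, it is a geodesic from $\mu$ to $\delta_o$ \cite[Prop.~2.34]{Octet}.

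Both entropy bounds are trivial for $t\in\{0,1\}$. Fix $t\in(0,1)$ and put
\[
\mathsf J:=J_{1-t}(r),\qquad\PP':=j(r(X_t))\,\PP,\qquad\hat\rho:=(\rho/\mathsf J)(X_0).
\]
Then $(X_0)_*\PP'=\mathsf J\,\mm|_B$ and $(X_t)_*\PP'=h\,\mm$ with $0\le h\le1$. Moreover $\mu_t=(X_t)_*(\hat\rho\,\PP')$. So $\mu_t$ has density $\rho_t(z)=h(z)\,\mathsf E[\hat\rho\,|\,X_t=z]$, where the conditional expectation is taken under $\PP'$. Let $U$ be convex and continuous on $[0,\infty)$ with $U(0)=0$. Then $U(hy)\le hU(y)$, and Jensen's inequality gives
\[
\int U(\rho_t)\,\d\mm\le\int U(\hat\rho)\,\d\PP'=\int_B\mathsf J\,U(\rho/\mathsf J)\,\d\mm .
\]
For $U(y)=-y^{1-1/N}$ this is \eqref{ren}. For $U(y)=y\log y$ and $\scrS_\infty(\mu)<\infty$, it gives $\scrS_\infty(\mu_t)\le\scrS_\infty(\mu)-\int\log\mathsf J\,\d\mu$. Now \eqref{bol} follows from \eqref{G} and Jensen's inequality for $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:var}]
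(a) Since $G$ is convex and $G(0)<0$, the first identity in \eqref{G} shows that $J_\lambda$ is non-increasing in $N$. So \eqref{MC} passes from $N$ to $N'$, and Theorem \ref{T:conv} applies.

(b) Replace $w$ by $w^*(\theta):=\sin_{K/N}(\theta)^N/\theta$, and $D$ by $\pi\sqrt{N/K}$ if $K>0$. Then $J_\lambda$ becomes $(\sigma^{(\lambda)}_{K,N})^N$. Call the resulting condition (MC$^*$). Section \ref{s:contr} and the preceding proof apply unchanged, now with equality between the two ends of \eqref{G}. So (MC$^*$) is equivalent to $\TMCP^*_+$ and to $\TMCP^{h,*}_+$, and the latter implies $\TMCP^e_+$.

Finally, $\TMCP^e_+$ implies (MC$^*$). Indeed, in the proof of Lemma \ref{L:MC}, Jensen's inequality gives $\scrS_\infty(\mu_{1-\lambda})\ge-\log\mm(C^\lambda)$, and $\|r\|_{L^2(\mu)}\in I$. So \eqref{bol} yields the starred form of \eqref{weakMC}.

(c) Let $H^*:=(\log w^*)'$. Taylor expansion at $0$ gives
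\[
H^*(\theta)=\frac{N-1}\theta-\frac{K\theta}3+O(\theta^3),\qquad H^*(\theta)-H(\theta)=\frac{K^2\theta^3}{45\,N(N-1)}+O(\theta^5).
\]
Choose $L<D$ so small that $H^*$ is decreasing and $H^*>H$ on $(0,L)$. Let $\M:=(-L,0)$, with $\ell(x,y):=y-x$ for $x\le y$ and $\mm:=w^*(-x)\,\d x$. Contractions toward $o\in\M$ are homotheties, so
\[
\mm(A^\lambda)=\int_A\lambda\exp\Big(-\int_{\lambda r}^rH^*(\theta+|o|)\,\d\theta\Big)\,\d\mm .
\]
Since $H^*$ is decreasing, (MC$^*$) holds. On the other hand, letting $o\uparrow0$ in \eqref{MC} would give $\int_{\lambda r}^rH^*\le\int_{\lambda r}^rH$ for all $r\in(0,L)$, which is false.
\end{proof}

\subsection{Examples}

\begin{example}[A branching spacetime]\label{E:branch}
On $\R^{1+d}$, $d\ge1$, with Lebesgue measure, let $\ell(x,y):=y_0-x_0-\sum_{i\ge1}|y_i-x_i|$ where this is non-negative, and $-\infty$ elsewhere. Homotheties show that \eqref{MC} holds with $K=0$ and $N=d+1$, so all our results apply.

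Let $\mu_0$ be uniform on a cube. Let $\mu_t$ be its translate by $t(2,1,0,\dots,0)$, and $\nu$ its translate by $-(1,1,0,\dots,0)$. Then $\nu\ne\mu_0$ causally precedes every $\mu_t$, and Jensen's inequality gives $\ell_q(\nu,\mu_1)=\ell_q(\mu_0,\mu_1)=1$. This is precisely what essential non-branching at $0$ forbids in \cite{Octet}.\hfill$\blacksquare$
\end{example}

\begin{example}[Continuity is needed for uncountably many poles]\label{E:cont}
On $\R^2$ let $\ell((t,a),(t',a')):=t'-t$ if $a=a'$ and $t\le t'$, and $-\infty$ otherwise. Let $\mm:=e^{-t}\,\d t\,\d a$. Every $I^-(o)$ is negligible, so $\TMCP^h_+(0,N)$ holds vacuously.

Take $Y=\{t=0\}$ and $\psi=0$, so that $f=-u_q(-t)$. Let $\varphi:=\zeta(t)1_{[0,1]}(a)$ with $0\le\zeta\in C^1_c((-\infty,-N))$ non-zero. By (F2), applied to translations in $t$, the subslopes of $f$ and $f+\eps\varphi$ on $\{t<0\}$ are their $t$-derivatives. The left side of \eqref{main} is therefore
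\[
\int|t|\,\zeta'(t)\,e^{-t}\,\d t=\int(1+|t|)\,\varphi\,\d\mm>N\int\varphi\,\d\mm .
\]
Thus Theorem \ref{T:main} fails without the continuity of $\ell_+$.\hfill$\blacksquare$
\end{example}

\begin{example}[The eikonal equation is needed in the converse]
On $\R$ with Lebesgue measure, let $\ell(x,y):=(y-x)^2$ for $x\le y$. All causal speeds vanish a.e., so $|\d f|=\infty$ for every causal $f$. Hence \eqref{main} and \eqref{dist} hold trivially with $K=0$. But $A^\lambda$ is empty for all $\lambda\in(0,1)$, so \eqref{MC} fails.\hfill$\blacksquare$
\end{example}

\end{document}
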